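# On the Enumeration of Finitely Presented Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We count finitely presented groups up to isomorphism, with no bound on the number of generators, for two measures of size. The first is simplicial complexity. Babenko, Balacheff and Bulteau showed that the number of groups of simplicial complexity at most $T$, with no infinite cyclic free factor, lies between an exponential in $T$ and $T^{6T}$. We prove that it is $T^{T/2}$ up to an exponential factor. The upper bound comes from an enumeration of 2-complexes with 2-connected links, and the lower bound from Latin squares and Whitehead's theorem. The second measure is the total length of the relators, for which we determine the number of groups up to a polynomial factor.

## 1 Introduction

The aim of this paper is to find how many different groups have a description of a given size. Descriptions are comparatively easy to count. The difficulty is that many of them define the same group.

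The *simplicial complexity* $\kappa(G)$ is the least number of triangles in a finite simplicial 2-complex with fundamental group $G$. I. Babenko, F. Balacheff and G. Bulteau [1] introduced it to study a question of M. Gromov [4] on the number of groups of bounded systolic area. Let $S(T)$ be the number of isomorphism classes of groups with $\kappa(G)\le T$ and no infinite cyclic free factor. It is shown in [1] that $S(T)$ is at least exponential in $T$ and at most $T^{6T}$. Counting covers of a fixed hyperbolic manifold, as in [2], gives a lower bound $T^{cT}$ with some small $c>0$. This leaves open the true exponent. In Sections 3 and 4 we prove
$$\log S(T)=\tfrac12\,T\log T+O(T).$$

Section 5 treats presentations. Let $L(n)$ be the number of isomorphism classes of groups having a presentation in which every generator occurs in a relator and the relators have total length at most $n$. The closest earlier work known to us is that of I. Kapovich, P. Schupp and V. Shpilrain [6, 7], who count one-relator groups on a *fixed* number of generators. That count is exponential, whereas $L(n)$ is governed by presentations with about $n/\log n$ generators. We prove
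$$\log L(n)=n\Big(w-1+\frac1w\Big)-\frac{w^2}{4}+O(\log n),\qquad we^w=2n .$$

Both lower bounds use a device, described in Section 2, that makes a group remember a list of words in a free group. Throughout, $C$ denotes an absolute constant that may change from line to line.

## 2 Free Groups in Brief

### 2.1 Whitehead Graphs

Let $F$ be free on a finite set $Y$ with $|Y|\ge2$. Let $\mathbf g$ be a tuple of nontrivial conjugacy classes of $F$, written as cyclically reduced words. The *Whitehead graph* of $\mathbf g$ has vertex set $Y^{\pm1}$, and an edge from $p$ to $q^{-1}$ for each cyclically consecutive pair of letters $pq$. For $A\subseteq Y^{\pm1}$, let $\operatorname{cap}(A)$ be the number of edges between $A$ and its complement $A^c$. Note that $\deg a=\deg a^{-1}$.

The *Whitehead automorphisms* are the signed permutations of $Y$, together with one automorphism $(A,a)$ for each pair with $a\in A$ and $a^{-1}\notin A$. We need only the following facts about them.

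**Theorem 2.1** (Whitehead; see [9, §I.4]). *The automorphism $(A,a)$ changes the total length of $\mathbf g$ by $\operatorname{cap}(A)-\deg a$. It is inner when $|A|=1$ or $|A^c|=1$. If $\mathbf g$ does not have minimal length in its $\operatorname{Aut}(F)$-orbit, some Whitehead automorphism shortens it. If $\mathbf g$ and $\varphi(\mathbf g)$ are both minimal, then $\varphi$ is a product of Whitehead automorphisms through tuples of the same length.*

The next notion, and its use in counting, come from [7].

**Definition 2.2.** The tuple $\mathbf g$ is *strictly minimal* if $\operatorname{cap}(A)>\deg a$ whenever $a\in A$, $a^{-1}\notin A$ and $|A|,|A^c|\ge2$.

The condition is the same for $(A,a)$ and $(A^c,a^{-1})$. A strictly minimal tuple is minimal, and every Whitehead automorphism preserving its length is a signed permutation or is inner. Theorem 2.1 therefore gives the following.

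**Corollary 2.3.** *An isomorphism of free groups carrying one strictly minimal tuple to another is, up to an inner automorphism, a signed bijection of the bases.*

**Example 2.4.** Take letters $z_i$, $i\in\mathbb Z/k$, with $k\geq3$, and the $2k$ words $z_iz_{i+1}^{\pm1}$. The Whitehead graph joins both of $z_i^{\pm1}$ to both of $z_{i+1}^{\pm1}$, so it is 4-regular. If $A$ contains $1+\varepsilon_i$ of the vertices $z_i^{\pm1}$, then
$$\operatorname{cap}(A)=\sum_i(2-2\varepsilon_i\varepsilon_{i+1}).$$
Suppose $|A|,|A^c|\ge2$. If two of the $\varepsilon_i$ vanish, at least three terms equal 2. Otherwise the $\varepsilon_i$ take both signs, and the sum is at least 8. In either case $\operatorname{cap}(A)\ge6$.

### 2.2 Marking Words by Involutions

For nontrivial $g_1,\dots,g_k\in F$ put
$$G(\mathbf g)=\langle F,t_1,\dots,t_k\mid t_i^2,\ [t_i,g_i]\quad(1\le i\le k)\rangle .$$

**Lemma 2.5.**

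(i) *An isomorphism $G(\mathbf g)\to G(\mathbf g')$ induces an isomorphism $F\to F'$ that carries the conjugacy classes of the $g_i$ to those of the $g'_i$, up to order and inversion.*

(ii) *If $\mathbf g$ becomes strictly minimal after repeating some of its entries, then $G(\mathbf g)$ has no infinite cyclic free factor.*

*Proof.* The group $G(\mathbf g)$ is obtained by amalgamating $F$ with each $A_i=\langle g_i\rangle\times\langle t_i\rangle$ along $\langle g_i\rangle$. A torsion element fixes a vertex of the Bass–Serre tree, so every nontrivial torsion element is conjugate to some $t_i$. The abelianization shows that the $t_i$ are pairwise non-conjugate. Since the edge groups are torsion-free, $t_i$ fixes exactly one vertex, and so its centralizer is $A_i$. Killing all torsion elements gives $F$ and maps $A_i$ onto $\langle g_i\rangle$. This proves (i).

Suppose $G(\mathbf g)=H*\langle y\rangle$ with $y$ of infinite order. By Kurosh's theorem each $A_i$ is conjugate into $H$. Killing torsion gives $F=\bar H*\langle y\rangle$, with each $g_i$ conjugate into $\bar H$. Let $h$ be a basis element of $\bar H$. The automorphism that fixes $\bar H$ and sends $y$ to $yh$ fixes the class of every $g_i$. It has infinite order on the abelianization, which contradicts Corollary 2.3. ∎

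## 3 Complexes with 2-Connected Links

### 3.1 Removing the Cuts

The last move in the next proof is the familiar unfolding at a cut vertex of a Whitehead graph.

**Lemma 3.1.** *Let $X$ be a finite connected simplicial 2-complex with at most $T$ triangles. There is a simplicial 2-complex $X'$, possibly empty or disconnected, with at most $T$ triangles and all vertex links 2-connected, such that $\pi_1X$ is the free product of a free group and the fundamental groups of the components of $X'$.*

*Proof.* Repeatedly apply the first available move from this list.

1. Collapse a triangle through an edge lying in no other triangle.
2. Delete an edge lying in no triangle, or an isolated vertex.
3. If the link of a vertex is disconnected, split the vertex into one vertex for each component of the link.
4. If the link of $b$ is a union of two subgraphs, each with an edge, that meet only in a vertex $a$, replace $b$ by two vertices $b_1,b_2$ having these subgraphs as links.

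The complex stays simplicial. Move 1 preserves the homotopy type. So does move 4, because contracting the path $b_1ab_2$ in the new complex gives the same space as contracting the edge $ab$ in the old one. Undoing moves 2 and 3 only forms free products and adds free factors $\mathbb Z$.

Moves 3 and 4 are used only when every vertex and edge lies in a triangle. They preserve this property and increase the number of vertices, which is then at most $3T$. Hence the process stops. At the end every link is connected, has minimum degree at least 2, and has no cut vertex. ∎

### 3.2 The Enumeration

**Proposition 3.2.** *Up to isomorphism, at most $C^TT^{T/2}$ simplicial 2-complexes with $T\geq1$ triangles have all their links 2-connected.*

*Proof.* Regard such a complex $X$ as $T$ separate triangles, each with three *sides* and three *corners*, glued together. Since the links are connected, the gluing of the sides determines $X$. We encode this gluing and count the possible records.

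**Step 1: A colouring.** Put $K=\lceil\sqrt T\rceil$. Call a vertex *heavy* if it lies in more than $K$ triangles, and *light* otherwise. List the heavy vertices as $a_1,\dots,a_h$, lying in $d_1\le\dots\le d_h$ triangles. Then $\sum d_i\le3T$ and $h<3K$. Put $q_i=\lceil d_i/K\rceil\le2d_i/K$.

Give each heavy vertex a colour of its own. Colour the light vertices independently and uniformly with $K$ further colours. Note that a vertex lying in $d$ triangles has at most $d$ neighbours, because its link has minimum degree at least 2.

For a side $e$ with two light ends, let $n(e)$ be the number of edges of $X$ with the same pair of colours as $e$. Separating the edges that meet $e$ from the others gives
$$\mathbb E\,n(e)\le1+\frac{2K}{K}+3T\cdot\frac{2}{K^2}\le9 .$$
For a side $e$ from $a_i$ to a light vertex $b$, let $q_i\,n(e)$ be the number of neighbours of $a_i$ with the colour of $b$. Then $\mathbb E\,n(e)\le(1+d_i/K)/q_i\le2$. We may therefore fix a colouring with
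$$\sum_e n(e)\le27T.\tag{3.1}$$

**Step 2: The coloured triangles.** Let $T_0$ be the number of triangles with no heavy vertex. Let $T_i$ be the number whose heavy vertex of largest index is $a_i$. Record $h$, the $d_i$ and the $T_i$, for which there are at most $C^T$ possibilities.

Next record the colours of the triangles. This takes a multiset of $T_0$ triples from $K$ colours and, for each $i\ge1$, a multiset of $T_i$ pairs from at most $4K$ colours. An $M$-set has at most $(e(M+t)/t)^t$ multisets of size $t$, and $(y/t)^t\le e^y$ for $y>0$. Taking $y=K^2$ for $T_0$ and $y=d_i$ for $T_i$, we find at most
$$C^T\,K^{T_0}\prod_{i\ge1}(K^2/d_i)^{T_i}\tag{3.2}$$
possibilities. Order the triangles and their sides according to the recorded list.

**Step 3: Sides with ends of the same kind.** The gluing of sides with two heavy ends is determined by the colours. For each side with two light ends, record the index of its edge among the edges with that pair of colours, and one bit for its orientation. By (3.1) there are at most $C^T$ such records.

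**Step 4: The remaining sides.** At any moment, the gluings made so far partition the corners at light vertices into *classes*. For $i=1,\dots,h$ in turn, go through the sides joining $a_i$ to a light vertex. Record which of the following holds for the current side $e$.

(a) It is the first side met on its edge.

(b) Its light corner is in the same class as the light corner of an earlier side at $a_i$. Since $X$ is simplicial, the two sides lie on the same edge.

(c) Neither (a) nor (b) holds. Then gluing $e$ to its edge merges two classes.

Only case (c) needs more information. There we record the index of the edge among the edges at $a_i$ already met whose light end has that colour. We write this index as a quotient and a remainder modulo $q_i$. The quotient is at most $n(e)$, so by (3.1) the cases and quotients have at most $C^T$ possibilities in all. If case (c) occurs $\mu_i$ times at $a_i$, the remainders have $\prod q_i^{\mu_i}$ possibilities.

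**Claim:** $\sum_{j\ge i}\mu_j\le\sum_{j\ge i}T_j$ for every $i\geq1$.

Consider the moment just before $a_i$ is treated. Call a side *open* if it joins a light vertex to one of $a_i,\dots,a_h$. The corners at a light vertex $b$ are the edges of its link, and two such edges are joined whenever they share a link vertex other than $a_i,\dots,a_h$.

Suppose there is more than one class at $b$. A class touching no open side would be a whole component of the link. If a class touched exactly one open side, the corner on that side would be a bridge of the link. Both are impossible, so each class at $b$ touches at least two open sides.

In the end there is one class at each light vertex. The number of merges still to come is therefore at most half the number of open sides. Only the triangles counted by $\sum_{j\ge i}T_j$ have open sides, and each has at most two. This proves the claim.

Since $1\le q_1\le\dots\le q_h$, summation by parts gives $\prod q_i^{\mu_i}\le\prod q_i^{T_i}$. Multiplying by (3.2), the total number of records is at most
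$$C^TK^{T_0}\prod_{i\ge1}(K^2q_i/d_i)^{T_i}\le C^TK^T .\qquad∎$$

**Corollary 3.3.** $S(T)\le C^TT^{T/2}$.

*Proof.* If $\pi_1X$ has no infinite cyclic free factor, the free group in Lemma 3.1 is trivial. So $X'$ determines $\pi_1X$. ∎

## 4 Latin Squares and the Lower Bound

We blow up a fixed complex, replacing each triangle by a Latin square. Constructions of this type are used to produce many triangular embeddings of graphs; see for example [3]. Here we also have to recover the squares from a fundamental group.

### 4.1 The Strips

Take 42 symbols $a_k$ $(k\in\mathbb Z/20)$ and $b_k$ $(k\in\mathbb Z/22)$. Define a cyclic sequence $(c_i)_{i\in\mathbb Z/440}$ by $c_{2k}=a_k$ and $c_{2k+1}=b_k$. The 440 pairs $\{c_i,c_{i+1}\}$ are distinct. Indeed, the pair $\{a_k,b_k\}$ determines $k$ modulo 220, so does $\{a_{k+1},b_k\}$, and the parities of the subscripts tell the two kinds apart.

Let $s$ be large, and let $\Lambda=(\Lambda_i)_{i\in\mathbb Z/440}$ be Latin squares on $\mathbb Z/s$. Form the simplicial complex with $42s$ vertices $(c,x)$ and $440s^2$ triangles
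$$\{(c_i,x),\ (c_{i+1},y),\ (c_{i+2},\Lambda_i(x,y))\}.$$
Call the edges over $\{c_i,c_{i+1}\}$ *rungs*. Call the edges over $\{c_i,c_{i+2}\}$ *rails*, and orient them from $c_i$ to $c_{i+2}$. Every rung lies in two triangles. A rail lies in $D$ triangles, where $D=11$ over the $a_k$ and $D=10$ over the $b_k$.

The maps $(x,y)\mapsto(y,\Lambda_i(x,y))$ are bijections. Let $\theta$ be their composition over $i=0,\dots,439$. Gluing the triangles along rungs produces closed *strips*, one for each cycle of $\theta$. A strip is a cyclic sequence of vertices $u_0,u_1,\dots$, with $u_j$ over $c_j$, and has triangles $u_ju_{j+1}u_{j+2}$.

For a vertex $u$ over $c$, let $\Omega_u$ be the set of the $2s$ ends of rails at $u$. For each of the $D$ indices $i$ with $c_i=c$, the strips passing through $u$ in position $i$ give a perfect matching between the incoming and the outgoing ends in $\Omega_u$. Let $H_u$ be the union of these matchings, omitting the one with the least $i\in\{0,\dots,439\}$.

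**Lemma 4.1.** *For large $s$, at least half of all systems $\Lambda$ have the following two properties.*

(i) *For every $u$ and every $B\subseteq\Omega_u$ with $2\le|B|\le2s-2$, more than $D$ edges of $H_u$ leave $B$.*

(ii) *There are at most $Cs^{5/3}$ strips.*

*Proof.* Choose the squares independently and uniformly.

(i) The matching in position $i$ depends only on $\Lambda_{i-2},\Lambda_{i-1},\Lambda_i$. It is uniform, since permuting the symbols of $\Lambda_i$ preserves the distribution. The positions belonging to $u$ are at least 40 apart. So $H_u$ is a union of $d=D-1\ge9$ independent uniform matchings.

By complementation assume $|B|\le s$. Let $B$ have $p\le p'$ vertices on the two sides. The number of edges of one matching that leave $B$ is at least $p'-p$, and has the same parity. Suppose at most $d+1$ edges leave $B$. Then $p'-p\le1$ and $1\le p\le s/2$.

If $p'=p+1$, every matching sends the smaller side of $B$ into the larger. If $p'=p$, at least four of the matchings have no edge leaving $B$. The probability that such a $B$ exists is thus at most
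$$\sum_{1\le p\le s/2}\left[2s\,(p+1)^d\binom sp^{2-d}+2^d\binom sp^{-2}\right]=O(s^{-2}).$$
There are $42s$ vertices, so (i) fails with probability $O(1/s)$.

(ii) Replace $\Lambda_i(x,y)$ by $\Lambda_i(\pi_i(x),y)$, with independent uniform permutations $\pi_i$. This does not change the distribution. Condition on the original squares and put $\ell=\lfloor s^{1/3}\rfloor$. From a given pair $(x_0,x_1)$, follow
$$x_{j+2}=\Lambda_j(\pi_j(x_j),x_{j+1})$$
up to index $440\ell$. Stop when a term repeats an earlier term whose index is the same modulo 440.

Until then each $\pi_j$ is evaluated at a new point, so $x_{j+2}$ is uniform on at least $s-\ell$ values. Hence we stop with probability $O(\ell^2/s)$. We must stop if $(x_0,x_1)$ lies on a cycle of $\theta$ of length at most $\ell$. The expected number of cycles is therefore at most $s^2/\ell+O(s\ell^2)=O(s^{5/3})$. Markov's inequality finishes the proof. ∎

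Call a system with these two properties *good*.

### 4.2 The Groups

Fix a good system. In each strip choose a rung $z=u_0u_1$, called its *cut rung*. Let $\Gamma$ be the graph made of the rails, the cut rungs, and edges joining a new vertex to all $42s$ old vertices. These last edges form a spanning tree. So $F=\pi_1\Gamma$ is free on the rails and the cut rungs.

Each strip gives a *main word* $\alpha z\beta^{-1}z^{-1}$, where $\alpha$ and $\beta$ are the closed rail paths $u_0u_2u_4\cdots$ and $u_1u_3u_5\cdots$.

Call a letter *special* if it is a cut rung, or a rail from $(c_i,x)$ to $(c_{i+2},x')$ with $x'-x\in\{0,1\}$. List the special letters cyclically, and let the *auxiliary words* be those of Example 2.4. Let $\mathbf g_\Lambda$ consist of the main words followed by the auxiliary words. It has $O(s^{5/3})$ entries.

**Lemma 4.2.** $\kappa(G(\mathbf g_\Lambda))\le440s^2+Cs^{5/3}$.

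*Proof.* Fix a finite simplicial 2-complex $P$ with fundamental group $\mathbb Z\times\mathbb Z/2$ in which a cycle of three edges represents a generator of the factor $\mathbb Z$.

Take the union of $\Gamma$ and the strips, and remove the open triangle $u_0u_1u_2$ from each strip. The rest collapses onto $\Gamma$ through the uncut rungs. The boundary of each removed triangle is homotopic to the corresponding main word.

For an auxiliary word, let $v_0,\dots,v_5$ be its closed edge path in $\Gamma$. Add new vertices $v'_0,\dots,v'_5$ and the triangles $v_iv_{i+1}v'_i$ and $v_{i+1}v'_iv'_{i+1}$. Join the resulting hexagon to a new cycle of three edges by a fixed triangulated annulus.

Now every entry of $\mathbf g_\Lambda$ is represented by a cycle of three edges. Glue a copy of $P$ along each of these cycles. The result is simplicial, and van Kampen's theorem shows that its fundamental group is $G(\mathbf g_\Lambda)$. ∎

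**Lemma 4.3.** *The main words, together with six copies of each auxiliary word, form a strictly minimal tuple.*

*Proof.* Identify the vertices of the Whitehead graph with the ends of the rails and cut rungs. Write $\operatorname{cap}_0$ and $\deg_0$ for the contributions of the main words.

An end of a rail has $\deg_0=D$, and an end of a cut rung has $\deg_0=2$. Every edge contributed by the main words either lies within one $\Omega_u$ or joins a rail end to an end of a cut rung. Cutting affects only the matchings in positions 0 and 1, so these edges include every $H_u$. Each $\Omega_u$ contains four special vertices.

Let $(A,a)$ be as in Definition 2.2. We may assume that $A$ has no more special vertices than $A^c$.

**Case 1:** $A$ has at least two special vertices. By Example 2.4, $\operatorname{cap}(A)\ge36>24+11\ge\deg a$.

**Case 2:** $A$ has exactly one special vertex, and it is not $a$. Then $\operatorname{cap}(A)\ge24>11\ge\deg a$.

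**Case 3:** $A\setminus\{a\}$ has no special vertex. Then
$$\operatorname{cap}(A)-\deg a=\operatorname{cap}_0(A)-\deg_0a .$$
Each set $A\cap\Omega_u$ has at most $2s-3$ elements. If it is nonempty, its $\operatorname{cap}_0$ is at least $D$. If it has two or more elements, its $\operatorname{cap}_0$ exceeds $D$, by Lemma 4.1(i).

If $a$ is a rail end, then $\operatorname{cap}_0(A)=\sum_u\operatorname{cap}_0(A\cap\Omega_u)$, which exceeds $\deg_0a$ because $|A|\ge2$. If $a$ is an end of a cut rung, then $\operatorname{cap}_0(A)\ge10-2>\deg_0a$. ∎

**Lemma 4.4.** *At most $\exp(O(s^{5/3}\log s))$ good systems give isomorphic groups $G(\mathbf g_\Lambda)$.*

*Proof.* By Lemma 2.5(i), the group determines the rank of $F$, and hence the numbers of main and auxiliary words. Let $k=O(s^{5/3})$ be their total. The good systems giving this group fall into at most $2^kk!$ families, such that any two tuples in one family are related, entry by entry, by an isomorphism of the free groups.

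Take $\Lambda$ and $\Lambda'$ in one family. By Lemma 4.3 and Corollary 2.3, a signed bijection of the bases carries each main word of $\Lambda$ to the corresponding main word of $\Lambda'$.

The cut rungs are exactly the letters that occur twice in the main words. Delete their ends from the Whitehead graph of the main words. The components that remain are the sets $\Omega_u$, since each $H_u$ is connected. The bijection therefore induces a permutation of the $42s$ vertices.

Given $\Lambda$, this permutation determines the vertex sequences of the main words of $\Lambda'$. From these we read off the paths $\alpha$ and $\beta$, starting at the cut rung. Interleaving the two paths gives the strips, and hence $\Lambda'$. So each family has at most $(42s)!$ members. ∎

**Theorem 4.5.** $\log S(T)=\frac12T\log T+O(T)$.

*Proof.* The upper bound is Corollary 3.3. For the lower bound, take the largest $s$ for which the bound in Lemma 4.2 is at most $T$. Then $440s^2=T-O(T^{5/6})$.

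By Lemmas 4.3 and 2.5(ii), the groups of the good systems have no infinite cyclic free factor. There are at least $(s!)^{2s}/s^{s^2}\ge(s/e^2)^{s^2}$ Latin squares of order $s$ [8, Chapter 17]. Lemmas 4.1 and 4.4 now give
$$S(T)\ \ge\ \tfrac12\,(s/e^2)^{440s^2}\,e^{-O(s^{5/3}\log s)}=\Big(\frac{T}{440\,e^4}\Big)^{T/2}e^{-o(T)} .\qquad∎$$

## 5 Asymptotics of the Number of Groups of Given Length

### 5.1 Patterns

A *signed partition* is a set partition with a sign on every point, taken up to reversing all the signs in a block. A *pattern* is a signed partition whose blocks all have size at least 3. Equivalently, it is a word, not necessarily reduced, in which every letter occurs at least three times, taken up to renaming and inverting letters.

If $N_n$ is the number of patterns on $n$ points, then
$$f(x):=\sum_nN_n\frac{x^n}{n!}=\exp\Big(\frac{e^{2x}-1-2x-2x^2}{2}\Big).$$
For the rest of this section $n$ is large, $we^w=2n$ and $x=w/2$. Put $\Phi=n!\,x^{-n}f(x)$. Stirling's formula gives
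$$\log\Phi=n\Big(w-1+\frac1w\Big)-\frac{w^2}4+O(\log n).\tag{5.1}$$

The function $f$ is admissible in the sense of W. K. Hayman [5], by the closure properties proved there. His theorem states that, uniformly in $j$,
$$\frac{N_jx^j}{j!}=\frac{f(x)}{\sqrt{2\pi\beta}}\Big(e^{-(j-\alpha)^2/2\beta}+o(1)\Big),\qquad \alpha=\frac{xf'}{f},\quad\beta=x\alpha' .$$
Here $\alpha=n-O(w^2)$ and $\beta\sim nw$. In particular $N_n=\Phi\, n^{O(1)}$. Moreover, if $m_k$ is the number of blocks of size $k$ in a uniform pattern on $n$ points, then uniformly in $k$
$$\mathbb E\,m_k\leq\binom nk2^{k-1}\frac{N_{n-k}}{N_n}\le(1+o(1))\frac{w^k}{2\,k!}.\tag{5.2}$$

### 5.2 Strictly Minimal Patterns

**Lemma 5.1.** *For large $n$, at least $N_n/n$ patterns on $n$ points are cyclically reduced and strictly minimal.*

*Proof.* By (5.2) and Markov's inequality, the following all hold with probability at least $1/6-o(1)$:
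$$\sum k(k-1)m_k\le1.2\,nw,\qquad m_k=0\ \text{ for }k>10w,$$
$$\sum m_kw^{-k}\le\log w,\qquad\sum m_k\,0.9^k\le n^{0.91}.$$
Condition on such block sizes. The pattern is then obtained by placing $n$ labelled occurrences of letters in uniformly random order, with independent signs.

**Step 1: Reducedness.** Let $J$ be the number of cyclically adjacent pairs of occurrences of the same letter. Then $\mathbb EJ\le1.2\,nw/(n-1)$. Given the order, the word is cyclically reduced with probability at least $2^{-J}$. Since $w\le\log n$, Jensen's inequality shows that it is cyclically reduced with probability at least $n^{-0.9}$.

**Step 2: Small cuts.** Form the Whitehead graph of the word, allowing loops. Each occurrence of a letter $y$ contributes a half-edge at $y$ and a half-edge at $y^{-1}$. For $j<n$, the probability that $j$ prescribed disjoint pairs of half-edges all form edges is either 0 or $\prod_{i=1}^j(2n-2i)^{-1}$.

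Call the sum of the degrees in a set its *volume*. Suppose $(A,a)$ violates Definition 2.2. We may assume that $A$ has volume at most $n$. Let $v\in[3,n-3]$ be the volume of $A\setminus\{a\}$. Since $\operatorname{cap}(A)\le\deg a$, the set $A$ spans at least $j=\lceil v/2\rceil$ edges. For a given pair $(A,a)$, this has probability at most
$$\binom{v+\deg a}{2j}\prod_{i=1}^j\frac{2j+1-2i}{2n-2i}\ \le\ \binom{v+\deg a}{2j}\Big(\frac jn\Big)^j.$$
There are at most $n$ choices of $a$. For any $y>0$, there are at most $y^{-v}\exp(2\sum m_ky^k)$ sets of volume $v$.

For $v\le n^{0.95}$, take $y=1/w$ and bound the binomial coefficient by $(Cw)^{2j}$. These terms contribute at most
$$2nw^2\sum_{2\le j\le n^{0.95}}(Cw^4j/n)^j=O(w^{10}/n).$$
For $v>n^{0.95}$, take $y=0.9$, bound the binomial coefficient by $n^{10w}$, and use $j/n\le1/2$. These terms contribute at most
$$n^{1+10w}\,e^{2n^{0.91}}\sum_{v>n^{0.95}}(0.9\sqrt2)^{-v}=o(1/n).$$

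So the conditional probability of success is at least $n^{-0.9}-O(w^{10}/n)$, and the lemma follows. ∎

### 5.3 Systems of Cyclic Words

A *system of length $\nu$* is a multiset of cyclic words of total length $\nu$ in which each letter occurs at least three times, taken up to renaming and inverting letters. Let $U_\nu$ count these systems, giving weight $2^k$ to a system of $k$ words.

**Lemma 5.2.** *For $\nu\le n$ we have $U_\nu\le Cn\,\Phi\,(ex/n)^{n-\nu}$.*

*Proof.* A system is an $S_\nu$-orbit of pairs consisting of a pattern and a permutation $\sigma$, whose cycles are the words. We apply Burnside's lemma.

Let $g\in S_\nu$ move exactly $t$ points. A uniform $\sigma$ in the centralizer of $g$ induces a uniform permutation of the fixed points of $g$. So the mean of $2^{\#\text{cycles}(\sigma)}$ over the centralizer is at most $(\nu-t+1)2^t$. At most $2^t$ conjugacy classes move exactly $t$ points. Hence
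$$U_\nu\le(n+1)\sum_t4^t\,\mathrm{fix}_t,$$
where $\mathrm{fix}_t$ is the largest number of patterns invariant under such a $g$.

Restrict an invariant pattern to the fixed points of $g$. A block containing a fixed point is a union of cycles of $g$. So the restriction has at most $t/2$ blocks of size 1 or 2. The number of possible restrictions is at most
$$(\nu-t)!\,x^{t-\nu}f(x)\sum_{i+j\le t/2}\frac{x^{i+2j}}{i!\,j!}\ \le\ e^2(\nu-t)!\,x^{2t-\nu}f(x).$$

Now add the nontrivial cycles of $g$ one at a time, choosing a point $p$ on each. If $p$ shares a block with an earlier point, record that point and the relative sign. Otherwise record the least $d>0$ such that $g^dp$ lies in the block of $p$, and the relative sign. By invariance, these data determine the extension to the whole cycle. There are at most $4n$ choices for each of at most $t/2$ cycles.

Since $j!/n!\le(e/n)^{n-j}$ for $j\le n$, we obtain
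$$\mathrm{fix}_t\le e^2\,\Phi\,(ex/n)^{n-\nu}\,(2ex^2/\sqrt n)^t .$$
Summing over $t$ proves the lemma. ∎

### 5.4 The Number of Groups

**Theorem 5.3.** *If $we^w=2n$, then*
$$\log L(n)=n\Big(w-1+\frac1w\Big)-\frac{w^2}{4}+O(\log n).$$

*Proof.* **Lower bound.** Let $r$ be a word on an alphabet $Y$ given by Lemma 5.1. The group $G(r)$ has the presentation
$$\langle Y,u,t\mid ru^{-1},\ t^2,\ [t,u]\rangle$$
of length $n+7$. By Lemma 2.5 and Corollary 2.3, this group determines the pattern of $r$ up to rotation and inversion. Hence $L(n+7)\ge N_n/(2n^2)$. The derivative of $n(w-1+1/w)$ with respect to $n$ is $w$. So shifting $n$ by 7 changes (5.1) by only $O(\log n)$.

**Upper bound.** Take a presentation counted by $L(n)$. While some generator occurs exactly once, delete it together with its relator. Discard the generators that no longer occur. This changes the group only by a free factor that is a free group.

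Suppose $j$ generators now occur exactly twice. Glue the relator polygons in pairs along the sides carrying these generators. The result is a compact surface $\Sigma$, possibly disconnected. Its boundary spells a system of length $\nu\le n-2j$ in the other generators.

Attach $\Sigma$ along its boundary to the rose on those generators, and attach each closed component at one point. Call the resulting space $Z$. The presentation complex is obtained from $Z$ by identifying finitely many further points with the base point. So the original group is the free product of $\pi_1Z$ and a free group of rank at most $n$.

It remains to count the possible spaces $Z$ for a given system. First choose which words bound components other than discs. This choice is paid for by the weight $2^k$ in $U_\nu$.

Consider such a component, built with $j'$ glued pairs of sides. Then $j'\ge1$, and its Euler characteristic is at least $1-j'$. If it has $b$ boundary circles and Euler genus $h$, then $b+h\le j'+1$. Consequently:

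- there are at most $j$ such components, and their homeomorphism types can be listed in $C^j$ ways;
- they have at most $2j$ boundary words, of which at most $j$ are not the first of their component;
- the words can be assigned to the components, and oriented, in at most $(Cn)^j$ ways.

By the classification of surfaces, these data determine $\pi_1Z$. Lemma 5.2 gives
$$L(n)\le(n+1)\sum_{j\ge0}(Cn)^j\sum_{\nu\le n-2j}U_\nu\le Cn^2\,\Phi\sum_{j\ge0}(Cx^2/n)^j=O(n^2\Phi).$$
Together with (5.1), this completes the proof. ∎

## 6 Conclusions and Further Questions

### 6.1 Results

1. Theorem 4.5 shows that the exponent in the counting problem of [1] is $1/2$. Its upper bound rests on Proposition 3.2, an enumeration of complexes with 2-connected links.
2. Theorem 5.3 determines the number of groups of presentation length at most $n$ up to a polynomial factor.

### 6.2 Questions

1. We have not determined the exponential factor in Theorem 4.5. Does $S(T)^{1/T}/\sqrt T$ converge, and to what?
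2. Is there an asymptotic equivalent for $L(n)$? The marking in Lemma 2.5 costs a polynomial factor, so an answer seems to need an isomorphism rigidity theorem for typical presentations with about $n/\log n$ generators.
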